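\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}

\title{A Knockout Tournament for All-Pairs Min Cuts in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Borradaile, Sankowski and Wulff-Nilsen showed that an undirected
  $n$-vertex planar graph with non-negative edge weights can be
  preprocessed in $O(n\log^4 n)$ time and $O(n\log n)$ space so that
  the weight of any min $st$-cut is available in constant time.  We
  give a short proof of this theorem.  The vertices play a knockout
  tournament, in which a match is a min cut computation and the vertex
  on the smaller side loses.  One tournament splits the construction
  of a Gomory-Hu tree into subproblems of at most half the size, and
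  in a planar graph it can be played in $O(n\log^3 n)$ time.  The same
  preprocessing gives an implicit minimum cycle basis, and lets us
  list each cut or cycle in time linear in its size.

  The algorithm is deterministic and does not need shortest paths or
  min cuts to be unique.
\end{abstract}

\section{Introduction}

The min cuts between all pairs of vertices of a graph can be stored in
one tree, and for a planar graph this tree also describes a minimum
cycle basis of the dual.  Borradaile, Sankowski and
Wulff-Nilsen~\cite{BSW15} computed it in $O(n\log^4 n)$ time with
randomization, and in $O(n\log^6 n)$ time without.  In this paper we
obtain $O(n\log^4 n)$ deterministically, by a much simpler algorithm.
Input graphs are simple and undirected.  Edge weights are arbitrary
non-negative reals, which we only add, subtract and compare.

\subsubsection*{All-pairs minimum cut}

A \emph{Gomory-Hu tree}, or GH tree, of $G$ is a weighted tree on the
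vertices of $G$ with the following property.  For all $s\ne t$,
deleting a lightest edge of the $s$-to-$t$ path leaves the two sides of
a min $st$-cut of $G$, and the edge has the weight of that cut.  Gomory
and Hu~\cite{GH61} built such a tree from $n-1$ min cut computations.

We know of two near-linear algorithms for planar graphs besides that
of~\cite{BSW15}.  Borradaile, Eppstein, Nayyeri and
Wulff-Nilsen~\cite{BENW16} keep the framework of~\cite{BSW15} and add
recursive flow computations.  They reach $O(n\log^3 n)$, a logarithmic
factor better than the bound proved here.  Abboud, Krauthgamer and
Trabelsi~\cite{AKT20} reduce the problem to single-source min cuts and
then call the planar flow algorithm of {\L}\k{a}cki et
al.~\cite{LNSW12}.  Both algorithms randomly perturb the weights to
make min cuts unique.  For general graphs with polynomially bounded
weights, there is now a deterministic reduction to polylogarithmically
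many maximum flows~\cite{PY26}.

\subsubsection*{Minimum cycle basis}

A \emph{minimum cycle basis} is a set of cycles of least total weight
whose incidence vectors form a basis of the cycle space over $GF(2)$.
Hartvigsen and Mardon~\cite[Corollary 2.2]{HM94} proved that, for a
connected plane graph, the cuts given by the edges of a GH tree of the
dual are the edge sets of a minimum cycle basis.  So it is enough to
compute GH trees.

\paragraph{Techniques}
The algorithm of~\cite{BSW15} moves up a separator hierarchy and, in
each piece, separates all pairs of faces of the dual.  A piece with $b$
boundary vertices may need about $b$ new cuts.  To afford them, that
algorithm confines each search to a region bounded by earlier cuts, and
most of its work goes into identifying and updating these regions.

We compute only $O(1)$ cuts in each piece.  Every piece sends one
vertex to its parent.  There the vertices that were sent up are
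compared in pairs, and the one on the smaller side of their min cut is
eliminated.  With so few cuts, we can find each of them by searching
from every boundary vertex, without regard to the other cuts.  The cuts
found in this way do not make a GH tree, but the maximal ones halve the
problem, so $O(\log n)$ repetitions finish it.  We need no region tree,
dynamic trees, flows, or emulation of Reif's algorithm.

Several ingredients are borrowed.  Choosing pairs from the bottom up,
with distances precomputed inside and outside each piece, is
from~\cite{BSW15}.  Comparing two vertices by the sides of their min
cut is from~\cite{AKT20}, where a counting argument over all pairs
shows that a random vertex is a good source from which to split off
many cuts at once; see also~\cite{AKT21}.  Our observation is that any
knockout schedule finds both a good source and the cuts to split off.
We measure the sides of a cut with the edge labels of Park and
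Phillips~\cite{PP93}, break ties with these labels in the manner of
Erickson, Fox and Lkhamsuren~\cite{EFL18}, and find separating cycles
in a covering graph as Erickson and Nayyeri do~\cite{EN11}.

The next four subsections introduce the standard tools.
Section~\ref{sec:tour} defines tournaments, and
Section~\ref{sec:overview} assembles the algorithm and states the
results.  No lemma of~\cite{BSW15} is used.

\subsection{Cuts and planar duality}\label{sec:defs}

For a set $X$ of vertices, $d(X)$ is the total weight of the edges with
exactly one end in $X$.  The set \emph{separates} $s$ and $t$ if it
contains exactly one of them.  The least weight of such a set is
$\lambda(s,t)$, and a set attaining it is a \emph{min $st$-cut}.
Counting the contribution of each edge gives the usual inequalities
\begin{equation}\label{eq:sub}
  d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y),\qquad
  d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y).
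\end{equation}

Plane graphs are drawn on the sphere and may have parallel edges.  Let
$K$ be a connected plane graph with dual $M$.  We identify the vertices
of $K$ with the faces of $M$.  A \emph{disk} is the set $X$ of faces on
one side of a simple cycle of $M$.  We write $\partial X$ for this
cycle, directed so that $X$ is on its left.  By duality~\cite{Whitney32},
$X$ is a disk exactly when $X$ and its complement are both non-empty
and connected in $K$.  If all weights are positive, then every min
$st$-cut is a disk: otherwise, moving a component that contains neither
$s$ nor $t$ to the other side would lower the weight.

We use an infinitesimal $\eps>0$.  A number $a_0+a_1\eps+a_2\eps^2$ is
stored as a triple, and triples are compared lexicographically.  Any
finite computation with these numbers agrees with the one for a small
enough real $\eps$.

\subsection{Gomory and Hu's algorithm}\label{sec:gh}

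The algorithm maintains a tree whose nodes partition the vertices of
$G$, starting from a single node.  For a node $U$, delete $U$ from the
tree and contract the vertices of $G$ in each remaining component to
one vertex.  Call the resulting graph $H_U$, with loops dropped and
parallel edges merged.  The vertices in $U$ are its \emph{terminals}.

A \emph{step} takes a min cut $X$ of $H_U$ between two terminals.  It
replaces $U$ by the nodes $U\cap X$ and $U\setminus X$, joined by an
edge of weight $d(X)$.  Each old neighbor of $U$ is attached to the
side that holds its contracted vertex.  The graphs of the two new nodes
are $H_U$ with the complement of $X$ contracted, and $H_U$ with $X$
contracted.  The graphs of the other nodes do not change.

\begin{theorem}[Gomory and Hu~\cite{GH61}]\label{thm:gh}
  Any sequence of steps that makes all nodes singletons produces a GH
  tree of $G$.
\end{theorem}

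Suppose that $S_1,\dots,S_q$ are disjoint sets avoiding a terminal $c$,
and that each $S_i$ is a min cut between a terminal in $S_i$ and $c$.
Contracting some of these sets preserves the weights of the others and
lowers no min cut.  So we may \emph{split off} all of them in $q$
consecutive steps.  Each edge of $H_U$ appears in at most three of the
new graphs, so these graphs can all be built in time linear in the size
of $H_U$.

\subsection{Disk trees}\label{sec:disk}

We use a separator hierarchy in which every part is bounded by one
simple cycle, as in the bond carvings of Seymour and
Thomas~\cite{ST94}.

\begin{definition}
  A \emph{disk tree} for a plane graph $M$ is a tree whose leaves are
  the faces of $M$, such that deleting any edge of the tree splits the
  leaves into two disks.  The \emph{width} of the edge is the number
  of vertices on the cycle between these disks.
\end{definition}

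A \emph{chord} is a new edge drawn inside a face between two distinct
vertices of that face.  In Section~\ref{sec:sep} we derive the
following from Miller's cycle separator theorem.  The depth of the tree
may be large, but it plays no part in the analysis.

\begin{theorem}\label{thm:disk}
  Let $M_0$ be a connected cubic plane graph with $O(m)$ vertices whose
  faces are bounded by simple cycles.  In $O(m\log m)$ time we can find
  a graph $M$, obtained from $M_0$ by subdividing edges and then adding
  chords, and a disk tree for $M$, with these properties.  Every face
  of $M$ has $O(1)$ edges, every node of the tree has $O(1)$ neighbors,
  every width is $O(\sqrt m)$, and the squares of the widths sum to
  $O(m\log m)$.  In particular, $M$ has size $O(m\log m)$.
\end{theorem}

\subsection{Searching precomputed distances}\label{sec:fr}

We use Fakcharoenphol and Rao's implementation of Dijkstra's algorithm,
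and only in its basic case of a single face; see also~\cite{GK18}.

\begin{theorem}[Fakcharoenphol and Rao~\cite{FR06}]\label{thm:fr}
  For $i=1,\dots,q$, let $B_i$ be a set of vertices on one face of a
  strongly connected plane digraph with non-negative lengths.  Suppose
  we are given the cyclic order of $B_i$, and the distances in that
  digraph between the vertices of $B_i$, viewed as a complete digraph
  on $B_i$.  The sets $B_i$ may overlap; let $b=\sum_i|B_i|$.  After
  preprocessing in $O(b^2\log b)$ time and space, a shortest path tree
  from any vertex in the union of the complete digraphs can be found in
  $O(b\log^2 b)$ time.
\end{theorem}

\subsection{Tournaments}\label{sec:tour}

Take a graph with vertex set $V$ and a set $U\subseteq V$ of at least
two terminals.  Give each terminal \emph{mass} $\omega(v)=|V|$, and
every other vertex mass $1$.  For $X\subseteq V$, let
\[
  F(X)=\bigl(d(X),\,\omega(X)\bigr).
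\]
These pairs are added coordinatewise and compared lexicographically.

\begin{definition}
  A \emph{match} between terminals $s$ and $t$ finds a set that
  minimizes $F$ among the sets separating $s$ and $t$.  The terminal
  $f\in\{s,t\}$ that lies in this set \emph{loses}, and the set is its
  \emph{losing set} $S_f$.  A \emph{tournament} is a sequence of
  $|U|-1$ matches, each between two terminals that have not yet lost.
  The remaining terminal is the \emph{champion}.
\end{definition}

\subsection{Overview of the algorithm and analysis}\label{sec:overview}

We run Gomory and Hu's algorithm in rounds.  In a round we do the
following for every node $U$ with $|U|\ge2$.  Write $H=H_U$ and let $m$
be its number of vertices.  (If $m=2$, we split $U$ directly.)
\begin{quote}
  Embed $H$ and add edges of weight zero to get a triangulation $H^+$.

  Apply Theorem~\ref{thm:disk} to the dual of $H^+$, obtaining $M$ and
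  a disk tree.  Let $K$ be the dual of $M$.

  Play a tournament among the terminals in $K$.

  Split off the inclusion-maximal losing sets that do not contain the
  champion.
\end{quote}

The weights of $K$ are as follows.  When a dual edge is subdivided, one
part keeps its weight and the others get weight zero.  In the primal,
this only adds parallel edges of weight zero.  A chord gets a weight
greater than the total weight of $H$.  In the primal, it splits a
vertex into two copies joined by a heavy edge.  One copy of each
terminal serves as the terminal in $K$.  Finally, we add $\eps$ to
every weight.

A min cut of $K$ between two terminals cuts no heavy edge.  It
therefore corresponds to a set of vertices of $H$, and this set is a
min cut of $H$.  The cut is also a disk, so both of its sides are
connected in $H^+$.  Hence the graphs of the new nodes are subgraphs of
minors of $H^+$, and all the graphs $H_U$ stay planar.

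\bigskip

In Section~\ref{sec:split} we show that a tournament makes progress,
however its matches are scheduled.  This does not use planarity.

\begin{theorem}\label{thm:split}
  In any tournament, let $S_1,\dots,S_q$ be the maximal losing sets
  that do not contain the champion $c$.  These sets are disjoint, and
  each is a min cut between one of its terminals and $c$.  Each of
  $S_1,\dots,S_q$ and $V\setminus\bigcup_i S_i$ contains at most $|U|/2$
  terminals.
\end{theorem}

\noindent So every round consists of valid steps, and there are
$O(\log n)$ rounds.

\bigskip

In Section~\ref{sec:play} we schedule the matches along the disk tree,
and prove:

\begin{theorem}\label{thm:play}
  We can play a tournament in $K$, and list its maximal losing sets, in
  $O(m\log^3 m)$ time and $O(m\log m)$ space.
\end{theorem}

\noindent The graph $H_U$ has one vertex for each terminal and one for
each tree edge at $U$.  The graphs of one round therefore have fewer
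than $3n$ vertices in all, and the round takes $O(n\log^3 n)$ time.
The space used by a tournament is released when it ends.

\subsubsection*{Results}

Together with Theorem~\ref{thm:gh}, this proves the main theorem.

\begin{theorem}\label{thm:main}
  A GH tree of an $n$-vertex planar graph with non-negative edge
  weights can be computed deterministically in $O(n\log^4 n)$ time and
  $O(n\log n)$ space.
\end{theorem}

Section~\ref{sec:report} draws the usual consequences.

\begin{theorem}\label{thm:oracle}
  Within the same bounds, we can build a structure of size $O(n)$
  that, given $s$ and $t$, returns $\lambda(s,t)$ in $O(1)$ time and
  lists the $k$ edges of a min $st$-cut in $O(1+k)$ time.
\end{theorem}

\begin{theorem}\label{thm:mcb}
  Within the same bounds, we can compute an implicit minimum cycle
  basis.  Its cycles can then be listed in time linear in their total
  size.
\end{theorem}

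\section{Splitting the terminals}\label{sec:split}

In this section we prove Theorem~\ref{thm:split}.  A set and its
complement have the same weight.  So every losing set is a min cut for
its match and has at most half of the total mass.  One terminal
outweighs all the non-terminals together, so \emph{a losing set
contains at most $|U|/2$ terminals}.

\begin{lemma}\label{lem:laminar}
  Any two losing sets are nested or disjoint.
\end{lemma}

\begin{proof}
  Let $X$ and $Y$ come from the matches $\{s,t\}$ and $\{u,v\}$, where
  $F(X)\le F(Y)$.  Suppose that $X\cap Y$, $X\setminus Y$ and
  $Y\setminus X$ are all non-empty.  Masses are positive,
  so~\eqref{eq:sub} gives
  \begin{align}
    F(X\cap Y)+F(X\cup Y)&\le F(X)+F(Y),\label{eq:a}\\
    F(X\setminus Y)+F(Y\setminus X)&<F(X)+F(Y).\label{eq:b}
  \end{align}
  The sets $X$ and $Y$ divide $V$ into four \emph{corners}.  Call
  $X\setminus Y$ and $Y\setminus X$ opposite, and likewise $X\cap Y$
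  and $V\setminus(X\cup Y)$.  The \emph{cost} of a corner is its value
  under $F$, except that $V\setminus(X\cup Y)$ costs $F(X\cup Y)$.
  Since $s$ and $t$ lie in different corners, a corner containing
  either of them costs at least $F(X)$.  In the same way, a corner
  containing $u$ or $v$ costs at least $F(Y)$.

  We claim that there are two opposite corners, one costing at least
  $F(X)$ and the other at least $F(Y)$.  If $u$ and $v$ are in opposite
  corners, take these.  Otherwise, since $Y$ separates them, $u$ and
  $v$ occupy the two corners on one side of $X$.  One of $s,t$ lies on
  the other side of $X$, and its corner is opposite to that of $u$ or
  that of $v$.

  By~\eqref{eq:b}, the two corners are not $X\setminus Y$ and
  $Y\setminus X$.  Then~\eqref{eq:a} forces $F(X\cap Y)$ to equal
  $F(X)$ or $F(Y)$.  This is impossible, as $X\cap Y$ has less mass
  than either set.
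\end{proof}

\begin{lemma}\label{lem:champion}
  A maximal losing set $S_f$ that does not contain the champion $c$ is
  a min $fc$-cut.
\end{lemma}

\begin{proof}
  Let $\tau=d(S_f)$, and let $Q$ consist of $f$ and all terminals $v$
  with $\lambda(f,v)\ge\tau$.  No set of weight less than $\tau$
  separates two members of $Q$.  The terminal that beat $f$ lies in
  $Q\setminus S_f$.  We must show that $c\in Q$.

  Suppose not.  Let $x$ be the last member of $Q$ to lose.  Its
  opponent $y$ is then outside $Q$.  A min $fy$-cut has weight less
  than $\tau$, so it keeps $x$ with $f$ and separates $x$ from $y$.
  Thus $d(S_x)=\lambda(x,y)<\tau$, and hence $Q\subseteq S_x$.  So
  $S_x$ meets $S_f$ and is not contained in it.  By
  Lemma~\ref{lem:laminar} it properly contains $S_f$, which contradicts
  maximality.
\end{proof}

It remains to count the terminals outside $S_1,\dots,S_q$.  Every
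terminal $f\ne c$ lies in $S_f$, and so in a maximal losing set.  The
maximal losing sets are disjoint.  If none of them contains $c$, then
$c$ is the only terminal left.  Otherwise the terminals left are those
of the one maximal losing set that contains $c$.  In both cases there
are at most $|U|/2$ of them.  This proves Theorem~\ref{thm:split}.

\section{Playing a tournament}\label{sec:play}

In this section we prove Theorem~\ref{thm:play}.  We turn a match into
a shortest walk problem in $M$ (Section~\ref{sec:label}), summarize the
walks inside a disk by a table (Section~\ref{sec:table}), and compute
the tables along the disk tree (Section~\ref{sec:schedule}).
Throughout, $V$ is the set of faces of $M$ and $W=\omega(V)$.

\subsection{Labeling the darts}\label{sec:label}

Each edge of $M$ consists of two opposite \emph{darts}.  For an ordered
pair $(s,t)$ of faces, possibly equal, define the \emph{charge} of a
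face $v$ by
\[
  \sigma_{st}(v)=4\omega(v)-(2W+1)\,[v=s]-(2W-1)\,[v=t],
\]
where $[\cdot]$ is $1$ if its condition holds and $0$ otherwise.  The
charges sum to zero.  If $s\ne t$, then $s$ and $t$ are the only faces
of odd charge.  If $s=t$, there are none.

Fix a rooted spanning tree of $K$, and let $R_v$ be the set of
descendants of $v$, including $v$.  Consider the edge of $M$ dual to
the tree edge from $v$ to its parent.  Give the dart that has $v$ on
its left the \emph{$(s,t)$-label} $\sigma_{st}(R_v)$, and give its
reverse the label $-\sigma_{st}(R_v)$.  All other darts have label
zero.  With the masses $\omega(R_v)$ and a preorder numbering stored,
any label for any pair $(s,t)$ can be evaluated in constant time.

The label of a walk is the sum of the labels of its darts, and the walk
is \emph{odd} or \emph{even} as its label is.  The darts with a face
$v$ on their left have total label $\sigma_{st}(v)$.  Summing over the
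faces of a disk $X$, we see that $\partial X$ has label
$\sigma_{st}(X)$.

The \emph{length} of a dart is its weight plus $\eps^2$ times its
label.  Every weight is at least $\eps$, so all lengths are positive.

\begin{lemma}\label{lem:match}
  Let $s\ne t$.  Under the $(s,t)$-labels, a shortest odd closed walk
  in $M$ is $\partial X$ for a disk $X$ that minimizes $F$ among the
  sets separating $s$ and $t$.  Its label determines $\omega(X)$ and
  which of $s,t$ lies in $X$.
\end{lemma}

\begin{proof}
  A closed walk decomposes into simple cycles and pairs of opposite
  darts.  If the walk is odd, then so is one of the cycles.  Lengths
  are positive, so a shortest odd closed walk is a simple cycle
  $\partial X$.  Its length is $d(X)+\eps^2\sigma_{st}(X)$.

  The charge $\sigma_{st}(X)$ is odd exactly when $X$ separates $s$ and
  $t$.  In that case
  \[
    \sigma_{st}(X)+2W=
    \begin{cases}
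      4\omega(X)-1&\text{if }s\in X,\\
      4\omega(X)+1&\text{if }t\in X.
    \end{cases}
  \]
  This gives the last claim.  It also shows that, among disks
  separating $s$ and $t$, a smaller value of $F$ means a strictly
  shorter boundary.  A separating set that minimizes $F$ is a min cut,
  hence a disk, so $X$ attains the minimum as well.
\end{proof}

\subsection{Merging tables}\label{sec:table}

A walk is \emph{in} a disk $D$ if it uses only edges of faces of $D$.
The \emph{$(s,t)$-table} of $D$ holds the following walks under the
$(s,t)$-labels, where they exist, together with their lengths:
\begin{itemize}
\item for all vertices $x,y$ of $\partial D$, a shortest even and a
  shortest odd $x$-to-$y$ walk in $D$;
\item a shortest odd closed walk in $D$.
\end{itemize}
We also allow $D=V$, which has no boundary.  By Lemma~\ref{lem:match},
the $(s,t)$-table of $V$ decides the match between $s$ and $t$.

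A non-empty walk is stored either as one dart or as a pair of pointers
to two non-empty stored walks whose concatenation it is.  So walks can
be concatenated in constant time and space, and a walk can be listed in
time linear in its number of darts.

The first lemma lets us reuse a table for many pairs $(s,t)$.

\begin{lemma}\label{lem:convert}
  If $\sigma_{st}$ and $\sigma_{s't'}$ agree on the faces of a disk
  $D$, then the $(s,t)$-table of $D$ can be converted into its
  $(s',t')$-table in $O(|\partial D|^2)$ time.
\end{lemma}

\begin{proof}
  The difference of the two labelings sums to zero around every face of
  $D$.  Since $D$ is a disk, it sums to zero around every closed walk
  in $D$.  So there is an integer function $\pi$ on the vertices such
  that the label of every $x$-to-$y$ walk in $D$ changes by
  $\pi(y)-\pi(x)$.  We find $\pi$ on $\partial D$ by walking once
  around $\partial D$.  The stored walks remain shortest, and we only
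  correct their lengths and parities.
\end{proof}

\begin{lemma}\label{lem:merge}
  Let $D$ be a disk or $V$.  Let it be partitioned into disks
  $D_1,\dots,D_q$, each with at most one face of odd charge
  $\sigma_{st}$, and let $b=\sum_i|\partial D_i|$.  From the
  $(s,t)$-tables of the $D_i$ we can compute that of $D$ in
  $O(b^2\log^2 b)$ time.  This stores $O(b^2)$ new walks and uses
  $O(b^2\log b)$ temporary space.
\end{lemma}

\begin{proof}
  Let $B$ be the set of vertices on the cycles $\partial D_i$.  It
  contains the vertices of $\partial D$.  A vertex that lies on a face
  in $D_i$ and on a face outside $D_i$ belongs to $\partial D_i$.  So a
  walk in $D$ with both ends in $B$ breaks into subwalks, each in some
  $D_i$ and with both ends on $\partial D_i$.  A closed walk in $D$
  that misses $B$ is in a single $D_i$.

  Form a digraph on $B\times\mathbb Z_2$.  Each $x$-to-$y$ walk of
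  parity $p$ in the given tables contributes the arcs
  $(x,j)\to(y,j+p)$, $j\in\mathbb Z_2$, with the length of the walk.
  By the previous paragraph, a shortest path from $(x,0)$ to $(y,p)$
  gives a shortest $x$-to-$y$ walk of parity $p$ in $D$.  A shortest
  odd closed walk in $D$ is given either by a path from $(x,0)$ to
  $(x,1)$ for some $x\in B$, or by one of the $q$ stored closed walks.
  So it suffices to find a shortest path tree from every $(x,0)$, and
  to store one walk for each vertex of each tree.

  We check that Theorem~\ref{thm:fr} applies.  Let $\widetilde D_i$
  have two vertices $(x,0),(x,1)$ for each vertex $x$ in $D_i$, and
  darts $(x,j)\to(y,j+p)$ for each dart $x\to y$ of parity $p$ in
  $D_i$.  The arcs that come from the table of $D_i$ are the distances
  in $\widetilde D_i$ between the copies of the vertices of
  $\partial D_i$.

  If $D_i$ has no face of odd charge, then all closed walks in $D_i$
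  are even, and $\widetilde D_i$ is two disjoint copies of $D_i$.
  Otherwise, draw $D_i$ as the unit disk in the complex plane, with the
  origin inside its face of odd charge.  A closed walk in $D_i$ is then
  odd exactly when it winds an odd number of times around the origin.
  So $\widetilde D_i$ is the preimage of this drawing under
  $z\mapsto z^2$.  It is again a plane graph, and its outer cycle runs
  twice around $\partial D_i$.

  In both cases, each component of $\widetilde D_i$ is a strongly
  connected plane digraph with its copies of the vertices of
  $\partial D_i$ on its outer face.  Their cyclic order is found by
  following $\partial D_i$.  The at most $b$ searches therefore take
  $O(b\log^2 b)$ time each.
\end{proof}

\subsection{Scheduling the matches}\label{sec:schedule}

For a disk $D$, pick any face $z\notin D$.  Call the $(z,z)$-table of
$D$ its \emph{plain table}.  For a face $c\in D$, call the $(c,z)$- and
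$(z,c)$-tables its two \emph{$c$-tables}.  By Lemma~\ref{lem:convert},
the plain table yields the $(s,t)$-table for all $s,t\notin D$, and the
$c$-tables yield the $(c,t)$- and $(t,c)$-tables for all $t\notin D$.
Below, to \emph{merge} tables means to convert them to a common pair
$(s,t)$ and then apply Lemma~\ref{lem:merge}.

Root the disk tree at an internal node, and identify each node with the
set of faces below it.  The root is $V$.  Every other node $D$ is a
disk, and so is $V\setminus D$.  A leaf has constant size, so its
tables can be computed directly.  We make three passes over the tree.

\begin{enumerate}
\item From the leaves up, compute the plain table of every non-root
  node by merging the plain tables of its children.

\item From the root down, compute the plain table of $V\setminus D$ for
  every non-root node $D$.  To do so, merge the plain tables of the
  siblings of $D$ and of the complement of the parent of $D$.  (The
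  complement is omitted if the parent is the root.)

\item From the leaves up, play the tournament.  After we process a node
  $D$ that contains terminals, exactly one of them, $c$, is unbeaten,
  and unless $D$ is the root we have the $c$-tables of $D$.

  While $D$ has two unbeaten terminals $s$ and $t$, we match them.
  They lie in different children of $D$.  The children of $D$ and
  $V\setminus D$ partition $V$, where again the complement is omitted
  at the root.  So we get the $(s,t)$-table of $V$ by merging an
  $s$-table of the child containing $s$, a $t$-table of the child
  containing $t$, and the plain tables of the other parts.
  Lemma~\ref{lem:match} gives the loser $f$, the mass $\omega(S_f)$,
  and the stored walk $\partial S_f$.

  When one terminal $c$ remains and $D$ is not the root, we compute the
  two $c$-tables of $D$.  Each is a merge of a $c$-table of the child
  containing $c$ with the plain tables of the other children.
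\end{enumerate}
In every merge, either $s=t$ or no part contains both $s$ and $t$, as
Lemma~\ref{lem:merge} requires.

Finally we list the maximal losing sets.  Go through the losers $f$ in
non-increasing order of $\omega(S_f)$, and skip $f$ if it lies in a set
already listed.  Otherwise list the cycle $\partial S_f$, and find
$S_f$ by a search in $K$ from $f$ that does not cross this cycle.  A
maximal losing set is met before its proper subsets, and distinct
maximal losing sets are disjoint by Lemma~\ref{lem:laminar}.  So we
list exactly the maximal losing sets, once each.

\subsubsection*{Running time}

Let $b_D$ be the total width of the tree edges at node $D$.  Degrees
are bounded, so the three passes perform $O(1)$ merges at $D$, each
with $b\le b_D$.  By Theorem~\ref{thm:disk}, $b_D^2=O(m)$ and
$\sum_D b_D^2=O(m\log m)$.  The passes therefore take $O(m\log^3 m)$
time and $O(m\log m)$ space.  Listing $S_f$ takes time linear in the
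sum of the degrees of its vertices in $K$.  The listed sets are
disjoint, so this adds $O(m\log m)$ time.  This proves
Theorem~\ref{thm:play}.

\section{Answering queries and reporting cuts}\label{sec:report}

Both queries of Theorem~\ref{thm:oracle} can be answered from the GH
tree by standard means.  We use Cartesian trees, as in~\cite{BENW16},
and range searching, as in~\cite{AKT20}.  Recall that lowest common
ancestors in a tree, and minima and maxima of ranges in an array, can
be found in constant time after linear preprocessing~\cite{BF00}.

Start with isolated vertices, and insert the edges of the GH tree in
non-increasing order of weight.  Record the merging of components in a
binary tree whose internal nodes are the inserted edges.  The lowest
common ancestor of $s$ and $t$ is a lightest edge on their path in the
GH tree, and its weight is $\lambda(s,t)$.

To list the corresponding cut, number the vertices in a preorder of the
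GH tree.  One side of the cut is then an interval $[a,b]$.  Store the
darts of $G$ in an array sorted by tail.  The darts with tail in
$[a,b]$ form a range, and we want those whose head is less than $a$ or
greater than $b$.  Find the dart with the least head in the range.  If
this head is less than $a$, report the dart and recurse on the two
subranges beside it; otherwise stop.  Heads greater than $b$ are
treated symmetrically.  This lists the $k$ edges of the cut in $O(1+k)$
time, proving Theorem~\ref{thm:oracle}.

For Theorem~\ref{thm:mcb}, treat each connected component separately.
First raise all weights by a common infinitesimal, so that min cuts in
the dual are simple cycles.  Then compute a GH tree of the dual, with
loops dropped and parallel edges merged.  By the theorem of Hartvigsen
and Mardon, this tree represents a minimum cycle basis.  The procedure
above, applied to the original edges of the dual, lists each cycle.

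\section{A detailed construction of disk trees}\label{sec:sep}

In this section we prove Theorem~\ref{thm:disk}.  As is
usual~\cite{FR06,KMS13}, we apply cycle separators that balance
vertices, boundary vertices and holes in turn.  Like Italiano et
al.~\cite{IKLS17}, we enlarge the graph to keep the holes simple and
disjoint.  Bounds like Lemma~\ref{lem:squares} appear
in~\cite{BSW15,LNSW12} for other decompositions.

A \emph{piece} is a connected plane graph of maximum degree at most
three whose faces are bounded by simple cycles, and in which some
pairwise vertex-disjoint faces are designated as \emph{holes}.  We
start from $M_0$, with no holes.  The dual of a piece is 2-connected
and its faces have at most three edges.  Miller's theorem, applied to
this dual with equal weights on some of its faces, reads as follows.

\begin{theorem}[Miller~\cite{Miller86}]\label{thm:miller}
  There is a constant $\kappa\ge1$ with the following property.  Given
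  a piece with $N$ vertices, at least two of which are marked, we can
  find in $O(N)$ time a simple cycle of the dual that has at most
  $\kappa\sqrt N$ edges and at most two thirds of the marked vertices
  on each side.
\end{theorem}

\subsection{Dividing a piece}

Let $N_0=4000\kappa^2$.  A piece with at most $N_0$ vertices is not
divided.  Consider a piece $P$ with $N>N_0$ vertices at depth $\ell$ of
the recursion.  According as $\ell\equiv0$, $1$ or $2\pmod 3$, mark all
the vertices, all the vertices on holes, or one vertex of each hole.
If this marks fewer than two vertices, mark all the vertices instead.

View the cycle of Theorem~\ref{thm:miller} as a simple closed curve
$\gamma$ that crosses each edge and each face of $P$ at most once.
Where $\gamma$ crosses an edge that is not on a hole, subdivide the
edge.  Where it crosses an edge of a hole, slide the crossing along the
edge, clockwise around the hole, to the end of the edge.  Holes are
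vertex-disjoint, and distinct edges of one hole have distinct clockwise
ends.  So $\gamma$ stays simple, and it now meets the graph only in at
most $\kappa\sqrt N$ vertices, its \emph{anchors}.  Add as a chord
every arc of $\gamma$ that runs through a face other than a hole.

Removing the crossed holes from the two sides of $\gamma$ leaves two
regions $\Delta_1$ and $\Delta_2$.  The boundary of $\Delta_j$ is
obtained from $\gamma$ by replacing the arc in each crossed hole by one
of the two paths around that hole.  It is a simple cycle, since the
holes are disjoint and each meets $\gamma$ only in its own arc.  The
child $P_j$ is the part of the graph drawn in the closure of
$\Delta_j$.  Its holes are the old holes inside $\Delta_j$ and one
\emph{new hole}, the outside of $\Delta_j$.

The child is a piece.  Its faces are bounded by simple cycles.  The
vertices of the new hole are subdivision vertices and vertices of
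crossed holes, so the new hole is disjoint from the others.  A
subdivision vertex has two chords and half of an old edge in $P_j$.  An
anchor on a hole gains one chord and loses one of its two edges on that
hole.  So degrees remain at most three.

Edges on holes are never subdivided, and chords lie on holes from the
moment they are added.  The changes made in the two children therefore
do not interfere with each other, and together they produce a graph $M$
of the required form.

\subsection{Assembling the tree}

For every piece we build a disk tree whose leaves are its holes and the
faces of $M$ into which its other faces are eventually cut.  For an
undivided piece, we take a star.  For a divided piece, we take the
trees of the two children and identify the leaves of the two new holes
into one internal node.  To this node we attach a leaf for each crossed
hole.

The result is a disk tree.  Indeed, in the tree of $P_j$, the leaf of
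the new hole has been replaced by exactly the faces that lie in that
hole, so every old tree edge still corresponds to the same cycle.  Each
new tree edge corresponds to the boundary of a crossed hole.

The tree for $M_0$ has one edge for the new hole of each piece other
than $M_0$, and one edge for each face of $M$.  A face of $M$ is a face
of an undivided piece, so it has at most $N_0$ edges.  A node is either
the center of a star of constant size, or has at most two more
neighbors than its piece has holes.

\subsection{Bounds on holes and widths}

Every vertex of $P_j$ is an anchor or lay on side $j$ of $\gamma$
before the sliding.

\begin{lemma}\label{lem:depth}
  Every piece has at most nine holes, and the recursion has depth
  $O(\log m)$.
\end{lemma}

\begin{proof}
  A child of a piece with $h$ holes has at most $h+1$ holes.  If
  $\ell\equiv2$ and $h\ge2$, it has at most $\frac23h+1$.  By induction,
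  pieces at depths $\ell\equiv0,1,2$ have at most $7,8,9$ holes,
  respectively.

  Since $\kappa\sqrt N\le N/10$, a child has at most $1.1N$ vertices,
  and at most $(\frac23+0.1)N$ if $\ell\equiv0$.  Over three levels,
  the number of vertices is multiplied by at most
  $1.1^2(\frac23+0.1)<0.93$.
\end{proof}

\begin{lemma}\label{lem:squares}
  Let $b(P)$ be the number of vertices on the holes of $P$, and let
  $B_\ell$ be the sum of $b(P)^2$ over the pieces at depth $\ell$.
  Then $B_\ell=O(m)$.
\end{lemma}

\begin{proof}
  Let a divided piece have $b$ vertices on holes and $a=N-b$ other
  vertices.  Vertices that are not on holes are never created or
  duplicated, so the values of $a$ sum to $O(m)$ at each depth.  Let
  $\beta_j$ of the $b$ vertices lie on side $j$ before the sliding.
  Then $b(P_j)\le\beta_j+\kappa\sqrt N$.  Since
  $(x+y)^2\le1.05x^2+21y^2$,
  \[
    b(P_1)^2+b(P_2)^2\le1.05(\beta_1^2+\beta_2^2)+42\kappa^2N.
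  \]
  If $b\le a$, the last term is $O(a)$.  Otherwise $b>N/2>N_0/2$, and
  the last term is at most $84\kappa^2b\le0.05b^2$.

  We always have $\beta_1^2+\beta_2^2\le b^2$, so the right side is at
  most $1.1b^2+O(a)$.  If $\ell\equiv1$, the piece has a hole and the
  $b\ge2$ vertices on holes are the marked ones.  Then
  $\beta_1^2+\beta_2^2\le\frac59b^2$, and the right side is at most
  $\frac23b^2+O(a)$.  Hence $B_{\ell+1}\le1.1B_\ell+O(m)$ and
  \[
    B_{\ell+3}\le1.1^2\cdot\tfrac23B_\ell+O(m)\le0.81B_\ell+O(m).
  \]
  As $B_0=0$, the lemma follows.
\end{proof}

By Lemma~\ref{lem:squares}, the pieces at one depth have $O(m)$
vertices in all.  By Lemma~\ref{lem:depth}, the construction therefore
takes $O(m\log m)$ time, $M$ has $O(m\log m)$ faces, and the tree has
bounded degree.  The tree edge for the new hole of $P$ has width at
most $b(P)$, and every other edge has width at most $N_0$.  So every
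width is $O(\sqrt m)$, and the squares of the widths sum to
$O(m\log m)$.  This proves Theorem~\ref{thm:disk}.

\end{document}
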